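\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathcal R}
\def\e{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sz}{sz}

\begin{document}
\title{A normal law for random forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of edges in a uniformly random forest of an arbitrary finite graph. We prove that it is asymptotically normal if and only if its variance diverges, and we determine the variance up to constant factors. For simple graphs, the criterion is that the sum of the reciprocal degrees diverges. This is the counterpart for forests of Kahn's normal law for matchings. The result extends to the arboreal gas at every fixed edge weight, including critical ones.
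\end{abstract}
\maketitle

\section{Introduction}

The size of a random matching is a classical source of normal limit laws. Extending work of Godsil \cite{God}, Kahn \cite{Kahn} characterized the sequences of simple graphs for which it is asymptotically normal: the gap between the maximal and the expected size must diverge. The starting point of this theory is that the matching polynomial has only real zeros.

We consider the same question for \emph{forests}, that is, acyclic sets of edges. The weighted version of the uniform forest is known as the \emph{arboreal gas} \cite{BCHS,CJSSS}. Here real-rootedness fails already for a triangle. The model also has a percolation transition on $\mathbb Z^d$ for $d\ge3$, beyond which correlations decay only polynomially \cite{BCH}. Kahn's conjecture that any two edges are negatively correlated \cite[Conjecture 10.11]{Kahn} remains open. It was recently proved for adjacent edges \cite{BBC,Pur}, and in general up to a factor $4/3$ \cite{LL}.

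The size of a random forest has a log-concave law \cite{BH,Lenz}. For graphs of bounded degree, the free energy converges along locally convergent sequences \cite{BBC}, and for small edge weights a central limit theorem (CLT) follows from zero-freeness, as in \cite{MS}. However, log-concavity and negative correlation cannot by themselves imply a CLT. The independent sets of the uniform matroid $U_{n,2n}$ have both properties, and their size has a half-normal limit. To our knowledge, the analogue of Kahn's theorem for forests has been open even for graphs of bounded degree.

We prove the following.
\begin{enumerate}
\item For uniform forests in arbitrary multigraphs, we find the order of the variance, and we show that its divergence is necessary and sufficient for a CLT.
\item For arbitrary edge weights, the number of trees is asymptotically normal on the scale of the square root of its mean.
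\end{enumerate}

There are two main obstacles. The first is the presence of macroscopic trees. Using difference operators modelled on those of the Poisson space \cite{LPS}, we show that a sparse skeleton of the large trees carries almost no information about the size of the forest. Given the skeleton, the generating function has a sufficiently large zero-free disc. The second obstacle is that in dense graphs the variance is much smaller than the number of vertices. We overcome it by eliminating vertices through a random star--mesh transformation.

Section \ref{s:model} states the results, and Section \ref{s:outline} reduces them to three propositions. These are proved in Sections \ref{s:var}, \ref{s:sparse} and \ref{s:dense}. The Appendix contains a counting argument and the statements of three external results.

\section{Model and main results}\label{s:model}

Let $G=(V,E)$ be a finite graph with $n$ vertices and edge weights $w_e>0$. Parallel edges are allowed and loops are discarded. The arboreal gas is the random forest $F\subseteq E$ with $\P(F)$ proportional to $w^F:=\prod_{e\in F}w_e$. Let $K=n-|F|$ be its number of trees, including isolated vertices, and put
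$$\kappa:=\E K,\qquad \sigma^2:=\Var K=\Var|F|,\qquad d_v:=\sum_{e\ni v}w_e.$$

\subsection{CLT for uniform forests}
Suppose that all weights equal $\beta$, so that $\beta=1$ gives the uniform forest. Let $r$ be the size of a largest forest. Let $R_e$ be the effective resistance between the ends of $e$ when every edge has unit resistance, and set $\R:=\sum_eR_e^2$.

\begin{theorem}\label{t:unif}
Fix $\beta_0>0$ and consider graphs with a common edge weight $\beta\ge\beta_0$.
\begin{enumerate}
\item {\bf Order of the variance.} Both $\sigma^2$ and $r-\E|F|$ lie between $c\R/\beta$ and $C\R/\beta$, where $c,C>0$ depend only on $\beta_0$. If $G$ is simple and has no isolated vertices, then
$$\frac12\sum_v\frac1{\deg v}\le\R\le4\sum_v\frac1{\deg v}.$$
\item {\bf Normal law.} Along any sequence of such graphs, the following are equivalent:
$$\frac{|F|-\E|F|}{\sigma}\Rightarrow\mathcal N(0,1);\qquad\sigma\to\infty;\qquad r-\E|F|\to\infty;\qquad\R/\beta\to\infty.$$
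In this case, $\sup_k\big|\sigma\P(|F|=k)-(2\pi)^{-1/2}e^{-(k-\E|F|)^2/2\sigma^2}\big|\to0$.
\end{enumerate}
\end{theorem}

For example, the size of a uniform forest in a simple $d$-regular graph, $d\ge1$, is asymptotically normal if and only if $d=o(n)$. The CLT also holds on growing boxes and tori of $\mathbb Z^d$ for every $\beta$.

\subsection{CLT for arbitrary weights}
Write $d_{\mathsf W}$ for the Wasserstein distance.

\begin{theorem}\label{t:weights}
For every sequence of weighted graphs with $\kappa\to\infty$,
$$d_{\mathsf W}\Big(\frac{K-\kappa}{\sqrt\kappa},\ \mathcal N(0,\sigma^2/\kappa)\Big)\to0.$$
\end{theorem}

\begin{remark}[Rates and unequal weights]
The proof gives no useful rate of convergence. Moreover, general weights allow $\sigma^2=o(\kappa)$, and then Theorem \ref{t:weights} does not identify the law on the scale $\sigma$.
\end{remark}

\section{Proof outline}\label{s:outline}

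Let $\psi(z):=\log\E e^{zK}$. Tilting by $e^{zK}$ multiplies all weights by $e^{-z}$. Hence the derivatives of $\psi$ at $z$ are cumulants of $K$ in another arboreal gas, whose law we denote by $\P_z$. Throughout, $C$ denotes constants that may change from line to line.

\begin{proposition}[Mean and variance]\label{p:var}
Part (1) of Theorem \ref{t:unif} holds. Moreover, every weighted graph satisfies
$$\sigma^2\le n,\qquad\sigma^2\le C\kappa,\qquad\sum_v(1+d_v)^{-1}\le C\kappa,$$
with an absolute constant $C$.
\end{proposition}

We then show that $\psi$ is almost quadratic, first on the scale $n^{-1/2}$ and then on the scale $\kappa^{-1/2}$. Put $\nabla_h^3\psi:=\psi(3h)-3\psi(2h)+3\psi(h)-\psi(0)$.

\begin{proposition}[Third cumulant]\label{p:sparse}
The supremum of $|\psi'''(0)|$ over all weighted graphs with at most $n$ vertices is $o(n^{3/2})$.
\end{proposition}

\begin{proposition}[Third difference]\label{p:dense}
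The supremum of $|\nabla_h^3\psi|$ over all weighted graphs with $\kappa\le h^{-2}$ tends to $0$ as $h\downarrow0$.
\end{proposition}

These propositions imply both theorems.

\begin{proof}[Proof of Theorem \ref{t:weights}]
Proposition \ref{p:var} gives $\psi''\le C\psi'$, so $\psi'(z)\le\kappa e^{C|z|}$ and $\psi''(z)\le C\kappa e^{C|z|}$. Thus every exponential moment of $Y:=(K-\kappa)/\sqrt\kappa$ is bounded along the sequence. Pass to a subsequence on which $Y$ converges in law. Then all moments converge, and $\log\E e^{sY}$ converges to the smooth cumulant generating function $\Lambda$ of the limit.

Given $s\in\mathbb R$ and $0<c<1/2$, apply Proposition \ref{p:dense} to $\P_{s/\sqrt\kappa}$ with $h=c/\sqrt\kappa$. This gives $\nabla_c^3\Lambda(s+\cdot)=0$. Hence $\Lambda'''=0$, and the limit is centered normal with variance $\lim\sigma^2/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unif}(2)]
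Gluing the components of $G$ at one vertex changes neither the forests nor the $R_e$. So we may assume that $G$ is connected, and then $\kappa=1+r-\E|F|$. By part (1), the last three conditions are equivalent and imply $\sigma^2\asymp\kappa$. The CLT then follows from Theorem \ref{t:weights}. Conversely, an integer variable can be asymptotically normal only if $\sigma\to\infty$. Finally, the law of $|F|$ is log-concave \cite{Lenz}, and for log-concave laws a CLT implies the local limit theorem \cite{Ben}.
\end{proof}

\section{Mean and variance estimates}\label{s:var}

Let $\partial F$ be the set of edges that join different trees of $F$. The edges joining a given pair of trees form a \emph{class}. The definition of the model gives the Mecke formula
\begin{equation}\label{e:mecke}
\E\sum_{e\in F}f(F-e,e)=\E\sum_{e\in\partial F}w_ef(F,e).
\end{equation}
A \emph{field} is a real function $u_e(F)$ defined for $e\in\partial F$. An example is the gradient $D_eg(F):=g(F+e)-g(F)$. Set
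$$\langle u,u'\rangle:=\E\sum_{e\in\partial F}w_eu_eu'_e,\qquad\delta u:=\sum_{e\in F}u_e(F-e)-\sum_{e\in\partial F}w_eu_e(F),$$
and write $u[A]:=\sum_{e\in A}w_eu_e(F)$ for a class $A$. By \eqref{e:mecke}, $\E[g\,\delta u]=\langle Dg,u\rangle$.

The following identity is of Bochner type; compare \cite{BCDP,LL}.

\begin{lemma}[Isometry]\label{l:iso}
For every field $u$,
$$\E(\delta u)^2=\|u\|^2+\E\sum_Au[A]^2+\E\sum_{(e,f)}w_ew_f\,D_fu_e\,D_eu_f,$$
where $A$ ranges over classes and $(e,f)$ over ordered pairs of edges from different classes.
\end{lemma}

\begin{proof}
Write $\delta u=I-I'$ for the two sums in its definition. For distinct $e,f\in\partial F$, the set $F+e+f$ is a forest exactly when they lie in different classes. So \eqref{e:mecke} gives
\begin{align*}
\E I^2&=\|u\|^2+\E\sum_{(e,f)}w_ew_f\,u_e(F+f)u_f(F+e),\\
\E II'&=\E\sum_{(e,f)}w_ew_f\,u_e(F)u_f(F+e),\\
\E I'^2&=\E\sum_Au[A]^2+\E\sum_{(e,f)}w_ew_f\,u_e(F)u_f(F).
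\end{align*}
Symmetrize the second line in $e,f$ and combine.
\end{proof}

The operator $\delta D$ is self-adjoint, and its kernel consists of the constants. Thus every function $f$ can be written as $f-\E f=\delta u$ with $u$ a gradient. For gradients $D_fu_e=D_eu_f$, so all terms in Lemma \ref{l:iso} are nonnegative. Since $\Var f=\langle Df,u\rangle$ and $\|u\|^2\le\Var f$, we obtain the Poincar\'e inequality
\begin{equation}\label{e:poin}
\Var f\le\|Df\|^2.
\end{equation}
For the rest of this section, $u$ is the gradient field with $\delta u=|F|-\E|F|$. Then
\begin{equation}\label{e:u}
\|u\|^2+\E\sum_Au[A]^2\le\sigma^2=\langle1,u\rangle=\E\sum_Au[A].
\end{equation}

We next describe two conditionings that reveal little about $K$.

\begin{lemma}[Rounding]\label{l:round}
Let $\beta>0$. One can couple $F$ with a random multigraph $H$ on $V$ so that, given $H$, $K$ has its law in the arboreal gas on $H$ with common weight $\beta$, and
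$$\Var\E[K\mid H]\le\beta\sigma^2,\qquad\E\deg_Hv\le(1+1/\beta)d_v.$$
\end{lemma}

\begin{proof}
Let $\nu$ be the law of independent variables $n_e\in\{\lfloor w_e/\beta\rfloor,\lfloor w_e/\beta\rfloor+1\}$ with means $w_e/\beta$. Give $((n_e),F)$ probability proportional to $\nu((n_e))\prod_{e\in F}\beta n_e$, and let $H$ have $n_e$ copies of $e$. The marginal and conditional laws are as required. Given $F$, the $n_e$ with $e\notin F$ are independent and keep their original laws. Hence $\E n_e\le w_e/\beta+\P(e\in F)\le w_e/\beta+w_e$.

Define $Y$ like $\delta u$, with $\beta n_e$ in place of $w_e$. Then $\E[Y\mid H]=0$ by \eqref{e:mecke}. Moreover,
$$\E(Y-\delta u)^2=\E\sum_{e\in\partial F}\beta^2\Var_\nu(n_e)u_e^2\le\beta\|u\|^2\le\beta\sigma^2.\qedhere$$
\end{proof}

For a partition $\mathcal P$ of $V$, let $E(\mathcal P)$ be the set of edges inside its blocks. A \emph{cell} is a set of forests of the form $\{F:S\subseteq F\subseteq E(\mathcal P)\}$. If $F$ lies in this cell, each class of $F$ is either contained in $E(\mathcal P)$ or disjoint from it. In the second case we call the class and its edges \emph{frozen}.

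\begin{lemma}[Freezing]\label{l:freeze}
Suppose that the set of all forests is partitioned into cells, and let $N_{\rm fr}$ be the number of frozen classes of $F$. Then $\Var\E[K\mid\text{cell}]\le2\sigma(\E N_{\rm fr})^{1/2}$.
\end{lemma}

\begin{proof}
Let $u'$ vanish on frozen edges and equal $u$ elsewhere. The gradient of a function of the cell is supported on frozen edges, so $\E[\delta u'\mid\text{cell}]=0$.

Consider a term $D_fu'_e\,D_eu'_f$ in Lemma \ref{l:iso}. If neither edge is frozen in $F$, it equals the corresponding term for $u$. If only $f$ is frozen in $F$, then $f$ is also frozen in $F+e$, and the term vanishes. If both are frozen, the term is $u'_e(F+f)u'_f(F+e)$. This vanishes too, since otherwise $F+e$ and $F+f$ would lie in one cell, which would contain their intersection $F$. Hence $\E(\delta u')^2\le\sigma^2$, and
$$\Var\E[K\mid\text{cell}]\le\E(\delta u-\delta u')^2\le2\sigma^2-2\langle1,u'\rangle=2\,\E\sum_{A\text{ frozen}}u[A].$$
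Now apply the Cauchy--Schwarz inequality and \eqref{e:u}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:var}]
First let all weights equal $\beta$. As before, we may take $G$ connected.

\emph{Lower bounds.} Let $a(T)$ be the internal activity of a spanning tree $T$. The activity expansion of the Tutte polynomial \cite{Cra} reads
$$\sum_F\beta^{|F|}x^{K-1}=\sum_T\beta^{r-a(T)}(\beta+x)^{a(T)}.$$
Thus $K-1$ is a mixture of the laws $\mathrm{Bin}(a(T),1/(1+\beta))$, where $T$ has weight $(1+1/\beta)^{a(T)}$. This weighting can only increase the mean of $a(T)$. For uniform $T$, that mean is the number of forests with two trees divided by the number of spanning trees. By Theorem \ref{t:ext}(i) it is at least $\R/4$. Hence
$$r-\E|F|\ge\frac{\R}{4(1+\beta)},\qquad\sigma^2\ge\frac{\beta\R}{4(1+\beta)^2}.$$

\emph{Upper bounds.} For $e\notin\partial F$, let $R_e^F\in[R_e,1]$ be the resistance across $e$ in the subgraph induced by the tree containing its ends. Put $R_e^F=0$ on $\partial F$, and $\Theta:=\E\sum_e(R_e^F)^2$. Given their vertex sets, the trees of $F$ are uniform spanning trees. So $e\in F$ with conditional probability $R_e^F$, and $\beta\P(e\in\partial F)=\P(e\in F)=\E R_e^F$. Since $\sum_eR_e=r$ and $\sum_eR_e^F=|F|$,
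$$(r-\E|F|)+\E\sum_{e\notin\partial F}(R_e^F-R_e)=\sum_eR_e\P(e\in\partial F)\le\beta^{-1}\sqrt{\R\Theta}.$$
Both terms on the left are nonnegative. It follows that $\Theta\le\R+2\beta^{-1}\sqrt{\R\Theta}$, so $\Theta\le(1+2/\beta)^2\R$. This bounds $r-\E|F|$.

By \eqref{e:u}, $\sigma^2$ is at most the expected number of classes. This number equals $\beta^{-1}\E\sum_{e\in F}1/|A_e|$, where $A_e$ is the class of $e$ in $F-e$. As $A_e$ is a cut in the induced subgraph, $1/|A_e|\le R_e^F$. Hence $\sigma^2\le\Theta/\beta$.

\emph{Degrees.} In any multigraph, $R_e\ge1/\deg v$ for both ends $v$ of $e$, so
\begin{equation}\label{e:deg}
\R\ge\frac12\sum_{v:\deg v\ge1}\frac1{\deg v}.
\end{equation}
In a simple graph, shorting all vertices other than $x,y$ gives $R_{xy}\ge\rho_{xy}:=(1+\deg x)^{-1}+(1+\deg y)^{-1}$; see \cite{CFS}. Sum the inequality $R_e^2\le\rho_e^2+2(R_e-\rho_e)$ and use $\sum_eR_e\le n$. This gives $\R\le4\sum_v(1+\deg v)^{-1}$.

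\emph{General weights.} By \eqref{e:poin}, $\sigma^2\le\E|F|\le n$. Apply Lemma \ref{l:round} with $\beta=1/2$. The bounds above and \eqref{e:deg} show that $\Var(K\mid H)$ and $\sum_v(1+\deg_Hv)^{-1}$ are at most $C\E[K\mid H]$. Since $\sigma^2\le2\E\Var(K\mid H)$, we get $\sigma^2\le C\kappa$. The last claim follows from Jensen's inequality.
\end{proof}

\section{Proof of Proposition \ref{p:sparse} -- conditioning on a skeleton}\label{s:sparse}

We use two auxiliary results. The first gives normality when the trees avoiding a root vertex are not too large. We write $|T|$ for the number of vertices of a tree.

\begin{lemma}[Zero-free disc]\label{l:zero}
Consider a weighted graph with a root $o$ and at most $n$ other vertices. Let $\chi:=\E\sum_{T\not\ni o}|T|^2$, summing over trees of $F$, and $\varrho:=\frac12\min(1,\chi^{-1/4})$. Then $\psi$ is analytic for $|z|<2\varrho$, and
$$|\psi(z)-\kappa z-\sigma^2z^2/2|\le n|z|^3/\varrho,\qquad|z|\le\varrho.$$
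\end{lemma}

Now let all weights equal $\beta$. Mark each vertex with probability $\lambda$, independently of everything else, and let $Q$ be the set of marks. Given an integer $m\ge2$, call a tree of $F$ \emph{big} if it has at least $m$ marks, and \emph{small} if it has between $1$ and $m-1$ marks. The \emph{skeleton} $S$ consists of all small trees and, for each big tree, the minimal subtree containing its marks. Components of $S$ are called small or big accordingly.

\begin{lemma}[Information in the skeleton]\label{l:skel}
For all $\beta,\e>0$ there is $\lambda_0>0$ with the following property. For every multigraph with common weight $\beta$, one can choose $\lambda\ge\lambda_0$ and $m$ so that $\Var\E[K\mid Q,S]\le\e n$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:sparse}]
Let $Y=(K-\kappa)/\sqrt n$ and fix $s\in\mathbb R$. We claim that $\E\sin(sY)\to0$, uniformly over graphs with at most $n$ vertices.

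First assume a fixed common weight $\beta$, and take $\lambda,m$ from Lemma \ref{l:skel}. Delete the vertices of the small components of $S$, and identify all vertices of the big components to a root $o$. If there are no big components, let $o$ be isolated. Given $(Q,S)$, the set $F\setminus S$ is the arboreal gas on this graph. Its trees avoiding $o$ are the unmarked trees of $F$. Hence its parameter $\chi$ satisfies
$$\E\chi=\E\sum_T|T|^2(1-\lambda)^{|T|}\le n/\lambda_0.$$
So $\chi\le n^{3/2}$ with probability $1-o(1)$. On this event, Lemma \ref{l:zero} shows that the conditional characteristic function of $Y-\E[Y\mid Q,S]$ at $s$ is real up to $O(n^{-1/8})$. Thus $|\E\sin(sY)|\le|s|\sqrt\e+o(1)$, which proves the claim for common weight $\beta$.

For general weights, Lemma \ref{l:round} now gives $|\E\sin(sY)|\le|s|\sqrt\beta+o(1)$ for every $\beta>0$, and the claim follows. So along any sequence of graphs, every limit law of $Y$ is symmetric. Since $\psi''\le n$, we have $\E e^{sY}\le e^{s^2/2}$. Therefore $\E Y^3\to0$.
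\end{proof}

\subsection{Proof of Lemma \ref{l:zero}}
The identity \eqref{e:LY} below and the stability behind it appear, in slightly different forms, in \cite{BBC,Pur}; see also the fermionic formula in \cite{CJSSS}. We combine them with the Helton--Vinnikov theorem.

We may assume that there are exactly $n$ vertices other than $o$. Let $L$ be the weighted Laplacian with the row and column of $o$ removed, and let $\partial_i=\partial/\partial x_i$. Put
$$P(x,s,y):=\prod_{e=ij\not\ni o}(1-s^2w_e\partial_i\partial_j)\det\big(yL+\mathrm{diag}(x_i)\big)\Big|_{x_i\equiv x}.$$
By the matrix-forest theorem, $\det(L+\mathrm{diag}(x_i))$ is the sum of $w^F\prod x_i$ over forests in which each tree avoiding $o$ has a distinguished vertex $i$. The operator $-s^2w_e\partial_i\partial_j$ joins two such trees by $e$, producing a tree with a distinguished edge and an extra factor $-s^2$. At $y=1$, a tree avoiding $o$ therefore has total factor $x|T|-s^2(|T|-1)$. Hence
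\begin{equation}\label{e:LY}
P(s^2+\theta,s,1)=\sum_Fw^F\prod_{T\not\ni o}(s^2+\theta|T|).
\end{equation}

The polynomial $P$ is homogeneous of degree $n$ and monic in $x$. For real $y$, the determinant does not vanish when all $x_i$ lie in the open upper half-plane. By Theorem \ref{t:ext}(ii), $P(\cdot,s,y)$ has only real zeros for real $s,y$. By Theorem \ref{t:ext}(iii), \eqref{e:LY} equals $\det(M(s)+\theta I)$, where $M(s)=s^2I+sA+B$ with $A,B$ real symmetric.

At $s=1$, \eqref{e:LY} is positive for $\theta\ge0$, so $M(1)$ is positive definite. Also,
$$\operatorname{tr}M(1)^{-2}=-\partial_\theta^2\log\E\prod_{T\not\ni o}(1+\theta|T|)\Big|_{\theta=0}=\chi-\Var\sum_{T\not\ni o}|T|\le\chi.$$
Thus $M(1)\succeq\chi^{-1/2}I$.

Suppose that $\det M(s_0)=0$ with $s_0\ne0$. By \eqref{e:LY}, $s_0$ is not real. If $f$ is a unit null vector, then $s\mapsto f^*M(s)f$ is a monic real quadratic with roots $s_0$ and $\bar s_0$. Hence $|1-s_0|^2=f^*M(1)f\ge\chi^{-1/2}$. Taking $s=e^{z/2}$, we find that $\E e^{zK}\ne0$ for $|z|<2\varrho$.

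On this disc, $\operatorname{Re}(\psi(z)-\kappa z)\le n|z|^2/2$, because $\psi''\le n$ on the real line by \eqref{e:poin}. By the Borel--Carath\'eodory inequality, the $k$th Taylor coefficient of $\psi(z)-\kappa z$ is at most $n(2\varrho)^{2-k}$ in modulus. Summing over $k\ge3$ finishes the proof.\qed

\subsection{Proof of Lemma \ref{l:skel}}
An edge of $\partial F$ is an \emph{$m$-contact} if both trees that it joins have at least $m$ vertices. The \emph{sides} of $e\in F$ are the two trees of $F-e$ that it joins, and $\sz(e)$ is the size of the smaller one. The next lemma, proved in Appendix \ref{a:contact}, says that large trees rarely touch. It plays the role of the two-arm estimate of \cite{AKN}.

\begin{lemma}[Contacts]\label{l:contact}
For each $\beta$ there is a function $\eta(m)\to0$ such that, in every multigraph with common weight $\beta$, the expected number of vertices incident to $m$-contacts and the expected number of classes of $m$-contacts are both at most $\eta(m)n$.
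\end{lemma}

We refine the skeleton to a partition into cells with few frozen classes.

\smallskip
\emph{Step 1: Separating the components of $S$.} Condition on $(Q,S)$ and let $q_e$ be the conditional probability that $e\in F$. Fix $k\ge1$ and put $\gamma:=(2k)^{-1}(1+1/\beta)^{-2k}$. Let $E_1$ be the set of edges that are $m$-contacts with conditional probability at least $\gamma$.

Every vertex set $U$ satisfies $\sum_{e\subseteq U}q_e\le|U|$. Apply this to the set of ends of $m$-contacts and take expectations. Lemma \ref{l:contact} then gives $\E\sum_{e\in E_1}q_e\le\eta(m)n/\gamma$.

Obtain $G'$ from $G$ by deleting $E_1$ and all edges leaving small components. The latter edges have $q_e=0$. We claim that distinct components of $S$ are at distance more than $2k$ in $G'$.

Suppose that a path of length at most $2k$ joins two of them, necessarily big ones. Given a forest with skeleton $S$, follow the path and add each edge that leads from a marked tree to an unmarked one. The skeleton is unchanged, and all vertices of the path now lie in big trees. Its ends lie in different trees, so it contains an $m$-contact. The original forest arises from the new one by deleting edges of the path. Hence the path contains an $m$-contact with conditional probability at least $(1+1/\beta)^{-2k}$. It therefore meets $E_1$, a contradiction.

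Choose $\rho\in\{0,\dots,k-1\}$ so that the edges of $G'$ between distances $\rho$ and $\rho+1$ from $S$ have total $q$-weight at most $n/k$. Give a vertex the color $a$ if it is within $G'$-distance $\rho$ of the component $a$ of $S$. Give all other vertices the color $0$. This coloring is a function of $(Q,S)$, and
\begin{equation}\label{e:bi}
\E\,\#\{\text{bichromatic edges of }F\}\le(\eta(m)/\gamma+1/k)\,n.
\end{equation}

\emph{Step 2: The cells.} Fix $Q$. A vertex of a marked tree is \emph{bad} if its color is not the component of $S$ in that tree. A vertex of an unmarked tree is bad if that tree is not monochromatic. Let $\mathcal B$ be the set of bad vertices. Let $S^*$ be the union of $S$, $\mathcal B$ and all paths of $F$ between their vertices. It determines $S$, and hence the coloring.

Define a partition $\mathcal P$ as follows. For each component $a$ of $S$, one block consists of the component of $S^*$ containing $a$ and the vertices of color $a$ outside $S^*$. Each unmarked component of $S^*$ is a block. The remaining vertices, which have color $0$, form one more block. Then $S^*\subseteq F\subseteq E(\mathcal P)$.

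Conversely, let $F'$ be any forest satisfying these inclusions. Distinct components of $S^*$ lie in distinct trees of $F'$, and the small and unmarked components are entire trees. So $F'$ has the same skeleton and coloring as $F$. A vertex outside $S^*$ is not bad for $F'$, since its tree either contains the component of its color or is unmarked and monochromatic. Thus $F'$ has the same $\mathcal B$ and $S^*$. The level sets of $S^*$ are therefore cells.

Let $Q^+$ consist of the marks and the vertices of small trees. An edge $e\in\partial F$ is frozen exactly when $e\in S^*(F+e)$. Every edge of $S^*$ has a vertex of $Q^+\cup\mathcal B$ on each side. For any $m_0$, a given vertex lies on a side of size less than $m_0$ of at most $2m_0$ edges. Treating $m_0$-contacts by Lemma \ref{l:contact} and the other frozen edges by \eqref{e:mecke}, we get
\begin{equation}\label{e:fr}
\E N_{\rm fr}\le\eta(m_0)n+2m_0\beta^{-1}\E\big(|Q^+|+|\mathcal B|\big).
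\end{equation}

\emph{Step 3: Choice of parameters.} Fix $\zeta\in(0,1)$. Call the components of $F$ minus the vertices of $S$ \emph{bushes}. A bush has no marks, and it is either a tree of $F$ or a side of the edge attaching it to $S$. The bush of a bad vertex contains, or is attached by, a bichromatic edge.

Given $F$, a vertex $v$ lies in a bush of size at least $\ell$ with probability at most $2(1-\lambda)^{\ell/2}$. To see this, write $Q=Q_1\cup Q_2$ with i.i.d.\ Bernoulli sets $Q_1,Q_2$, and assume that the tree of $v$ has at least $\ell$ vertices. It avoids $Q_1$ with probability at most $(1-\lambda)^{\ell/2}$. Otherwise, root it at a point of $Q_1$. The sides containing $v$ but not the root are nested, and the smallest one of size at least $\ell$ must avoid $Q_2$.

Together with \eqref{e:bi}, this gives
$$\E|\mathcal B|\le\big(2(1-\lambda)^{\ell/2}+\ell/k+\ell\eta(m)/\gamma\big)n.$$
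For each $\lambda$, choose $\ell$, then $k$, then $m=m(\lambda)$ so that the right side is at most $\zeta n$.

Next put $t_0=1$. Recursively let $\lambda_j=\zeta/t_{j-1}$, and choose an integer $t_j>t_{j-1}$ with $\P(\mathrm{Bin}(t_j,\lambda_j)<m(\lambda_j))\le\zeta$. These numbers do not depend on $G$. For some $j\le\lceil1/\zeta\rceil$, the expected number of vertices in trees of size in $(t_{j-1},t_j]$ is at most $\zeta n$. Take $\lambda=\lambda_j$. A tree of any other size is small with probability at most $\zeta$, so $\E|Q^+|\le3\zeta n$.

Finally, apply Lemma \ref{l:freeze} for each $Q$ and average. Since $Q$ is independent of $F$, \eqref{e:fr} yields
$$\Var\E[K\mid Q,S]\le2n\big(\eta(m_0)+8m_0\zeta/\beta\big)^{1/2}.$$
It remains to choose $m_0$ large and then $\zeta$ small.\qed

\section{Proof of Proposition \ref{p:dense} -- elimination of vertices}\label{s:dense}

In this section $N:=h^{-2}$ and all constants are absolute. We merge parallel edges and allow zero weights. The next lemma removes a vertex while changing $\psi$ essentially by a Poisson term.

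\begin{lemma}[One elimination step]\label{l:step}
There are $C,L_0,h_0>0$ with the following property. Let $h\le h_0$, let $G$ satisfy $\kappa\le6N$ and $n\ge L_0N$, and put $\vartheta=N/n$. Then there are a number $\alpha\ge-C\vartheta^{3/2}$ and a random weighted graph $G'$ such that:
\begin{enumerate}
\item $G'$ has $n-1$ vertices with probability at least $1/2$, and $n$ vertices otherwise;
\item for $z\in\{h,2h,3h\}$, the increment $\Delta(z):=\psi_{G'}(z)-\psi_G(z)$ satisfies
$$\big|\E\Delta(z)+\alpha(e^z-1)\big|+\E\Delta(z)^2\le Ch^2\vartheta^{3/2}.$$
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:dense}]
Let $\kappa\le N$ and $L\ge L_0$. Iterate Lemma \ref{l:step} from $G_0=G$, obtaining graphs $G_k$ with data $n_k,\psi_k,\alpha_k$. Stop at the first time $T$ at which $n_T\le LN$ or $\psi_T(h)>6Nh$. Until then the lemma applies, because $\psi_k'(0)\le\psi_k(h)/h$.

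Each value of $n_k$ is taken at most twice in expectation. Thus $\E T<\infty$ and $\E\sum_{k<T}(N/n_k)^{3/2}\le CN/\sqrt L$. Put $\bar\alpha=\sum_{k<T}\alpha_k$. Splitting the increments into drift and martingale parts gives, for $z\in\{h,2h,3h\}$,
\begin{equation}\label{e:tel}
\psi_0(z)=\psi_T(z)+\bar\alpha(e^z-1)+\mathcal E(z),\qquad\E|\mathcal E(z)|\le CL^{-1/4},\qquad\E\bar\alpha^-\le CN/\sqrt L.
\end{equation}

For small $h$, Proposition \ref{p:var} gives $\psi_0(h)\le2Nh$. So for large $L$, \eqref{e:tel} implies $\E\psi_T(h)+h\E\bar\alpha^+\le3Nh$. As $\psi_T(h)\ge0$, we get $\P(n_T\le LN)\ge1/2$ and $\E|\bar\alpha|\le4N$.

By Markov's inequality, there is an outcome with $n_T\le LN$, $|\bar\alpha|\le CN$ and $|\mathcal E(z)|\le CL^{-1/4}$ at all three points. For this outcome,
$$|\nabla_h^3\psi_0|\le h^3\sup_z|\psi_T'''(z)|+CN(e^h-1)^3+CL^{-1/4}.$$
For fixed $L$, the first two terms tend to zero uniformly as $h\downarrow0$, the first by Proposition \ref{p:sparse}. Now let $L\to\infty$.
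\end{proof}

\subsection{A star--mesh equation}
Fix a vertex $v$ with $d:=d_v>0$, and let $J$ be its degree in $F$. For $s,x\ge0$, obtain $G(s,x)$ by multiplying the weights at $v$ by $x$ and adding $sw_{vi}w_{vj}/d$ to $w_{ij}$ for all pairs $i,j\ne v$. Thus $G(0,1)=G$, while $G(1,0)$ is the electrical star--mesh transform with $v$ left isolated. Let $Z_t(s,x):=\sum_Fw^Ft^K$, computed in $G(s,x)$.

\begin{lemma}\label{l:pde}
We have $\partial_sZ_t=\mathcal L_{t/d}Z_t$, where
$$\mathcal L_a:=-\frac a2\partial_x^2+\Big(1+\frac ax\Big)\partial_x-\frac1x,\qquad\text{so that}\qquad\mathcal L_ax^j=(j-1)x^{j-1}-\frac a2j(j-3)x^{j-2}.$$
\end{lemma}

\begin{proof}
For a tree $T\not\ni v$, put $\omega(T)=\sum_{i\in T}w_{vi}$. Let $b_1=\sum_{T\not\ni v}\omega(T)$ and $b_2=\sum_{T\not\ni v}\omega(T)^2$. By \eqref{e:mecke}, $\E b_1=\E J$ and $\E(b_1^2-b_2)=\E J(J-1)$. Likewise, $\E b_2$ is the expected total $\omega$-weight of the branches of $F$ at $v$, which is $\E(d-b_1)$. Therefore
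$$\sum_{i<j}w_{vi}w_{vj}\,\P(i,j\text{ in different trees})=\E\big[b_1(d-b_1)+\tfrac12(b_1^2-b_2)\big]=\E\big[d(J-1)-\tfrac12J(J-3)\big].$$
Apply this identity to $G(s,x)$ with all weights divided by $t$. The left side becomes $x^2d\,\partial_sZ_t/(tZ_t)$, and $d$ on the right becomes $xd/t$. Since $J$ is the exponent of $x$ in $Z_t$, the claim follows.
\end{proof}

Let $P_z$ be the law of $J\vee1$ under $\P_z$, and put $t=e^z$ and $a=t/d$. Set $f_1=(a+x)/(a+1)$ and $f_j=x^j$ for $j\ge2$. Since $\P_z(J=0)=a\P_z(J=1)$, we have $Z_t(0,x)/Z_t(0,1)=\sum_jP_z(j)f_j$. Moreover,
$$\mathcal L_a(a+x)=0,\qquad\mathcal L_ax^2=a+x,\qquad\mathcal L_ax^3=2x^2.$$
So $\mathcal L_a$ preserves the span of the $f_j$ and lowers degrees. Lemma \ref{l:pde} gives
\begin{equation}\label{e:H}
\frac{Z_t(s,x)}{Z_t(0,1)}=\sum_{j\ge1}P_z(j)H_j(s,x,a),\qquad H_j:=e^{s\mathcal L_a}f_j=(a+x)A_j(s,a)+x^2B_j(s,x,a).
\end{equation}
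Here $A_1=1/(1+a)$, $B_1=0$, and $A_j,B_j$ are polynomials for $j\ge2$. We record that
\begin{equation}\label{e:H0}
H_j(s,x,0)=x(s+x)^{j-1},\qquad A_j(s,0)=s^{j-1},\qquad\partial_aA_j(1,0)\le0.
\end{equation}
The inequality is clear for $j=1$. For $j\ge2$ it holds because, in the basis $a+x,x^2,x^3,\dots$, the only entries of $\mathcal L_a$ involving $a$ are $-\frac a2i(i-3)$ with $i\ge4$.

Now expand the exponential for complex $|s|,|x|\le3$. The terms that lower the degree $p$ times by one and $q\le j/2$ times by two contribute at most $3^j(3j)^p(3|a|j^2/2)^q/(p!\,q!)$. Hence, for any $a_0\le1/2$ and complex $|a|\le a_0$,
\begin{equation}\label{e:gamma}
|A_j|+|B_j|\le\gamma_j:=C_0^j(1+a_0j)^{j/2},
\end{equation}
where $C_0$ does not depend on $a_0$. For a sequence $p$, write $\|p\|_*=\sum_j\gamma_j|p(j)|$.

\subsection{Proof of Lemma \ref{l:step}}
\emph{Step 1: Choice of the vertex.} We find $a_0$ and $v$ such that, for $0\le z\le3h$,
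\begin{equation}\label{e:good}
\e:=1/d_v\le C\vartheta,\qquad\E J\le4,\qquad\|P_z\|_*\le C,\qquad\|P_z-P_0\|_*\le Ch\sqrt\vartheta.
\end{equation}
Write $J_v$ and $P^v_z$ to show the dependence on $v$. Since $\sum_vJ_v\le2n$, Proposition \ref{p:var} gives a set $V_0$ of at least $n/4$ vertices with the first two properties. It also gives $\psi''\le CN$ on $[0,3h]$.

By \eqref{e:poin}, $\Var J_v\le\E J_v$ for all weights. Hence $|\partial_z\E_zJ_v|\le C(N\E_zJ_v)^{1/2}$, so $\E_zJ_v\le C$ for $v\in V_0$. Applying the same variance bound after multiplying the weights at $v$ by $e^y$ gives $\log\E_ze^{yJ_v}\le C(e^y-1)$ for $y\ge0$. Therefore $\P_z(J_v\ge j)\le C^j/j!$.

Using \eqref{e:poin} once more, for any real $c_v$,
$$\Var_z\sum_{v\in V_0}c_v\mathbf 1\{J_v\vee1=j\}\le2(j+1)\sum_{v\in V_0}c_v^2\,\P_z(J_v\ge j)\le\frac{C^j}{j!}\sum_{v\in V_0}c_v^2.$$
Since $\partial_zP_z^v(j)=\Cov_z(\mathbf 1\{J_v\vee1=j\},K)$, a suitable choice of signs $c_v$ yields
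$$\sum_{v\in V_0}|\partial_zP_z^v(j)|\le C^j\sqrt{nN/j!}.$$
Fix $a_0$ so small that $\sum_j\gamma_jC^j/\sqrt{j!}<\infty$. Integrating over $z\in[0,3h]$ and averaging over $V_0$ gives \eqref{e:good}.

\smallskip
\emph{Step 2: The random graph.} Under an auxiliary law $\P^0$, let $\mathsf B$ be a Brownian motion and solve
$$dx_s=\sqrt\e\,d\mathsf B_s-\Big(1+\frac{\e^2}{x_s(\e+x_s)}\Big)ds,\qquad x_0=1.$$
This diffusion is suggested by the hyperbolic representation of the arboreal gas \cite{BCHS} and the hitting time construction of \cite{SZ}. Put $\xi_s=s+x_s$, and stop at the first time $\tau$ at which $x_\tau=0$ or $|\xi_\tau-1|=1/2$. Then $\tau\le3/2$. Let $G'=G(\tau,x_\tau)$, with $v$ deleted if $x_\tau=0$.

The generator of the diffusion is $g\mapsto-(\e+x)^{-1}\mathcal L_\e((\e+x)g)$. So each $H_j(s,x_s,\e)/(\e+x_s)$ is a bounded martingale up to time $\tau$. For $j=2$, this martingale is $s+x_s^2/(\e+x_s)$. It stays within $\e$ of $\xi_s$, and its quadratic variation is at most $3\e/2$. Hence $\E^0(\xi_\tau-1)^4\le C\e^2$, and in particular $\P^0(x_\tau>0)\le C\e^2$. With $U:=|\xi_\tau-1|+\e$ and $U':=\e+\mathbf 1\{x_\tau>0\}$, we obtain
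\begin{equation}\label{e:U}
\E^0U^2\le C\e,\qquad\E^0U'^2\le C\e^2.
\end{equation}

Define
$$\Gamma_j(z):=(1+\e)\begin{cases}A_j(\tau,\e e^z)&\text{if }x_\tau=0,\\ H_j(\tau,x_\tau,\e e^z)/(\e+x_\tau)&\text{if }x_\tau>0,\end{cases}\qquad\Phi(z):=\sum_jP_z(j)\Gamma_j(z).$$
Optional stopping gives $\E^0\Gamma_j(0)=1$. Deleting an isolated vertex divides $Z_t$ by $t$, so \eqref{e:H} shows that $\Phi>0$ and $e^{\Delta(z)}=\Phi(z)/\Phi(0)$. We sample $G'$ under the law with density $\Phi(0)$ with respect to $\P^0$.

\smallskip
\emph{Step 3: Estimates.} Take $L_0$ so large that $\e$ is much smaller than $a_0$. For $0\le z\le3h$,
\begin{equation}\label{e:G}
\begin{gathered}
|\Gamma_j(z)-1|\le C\gamma_jU,\qquad|\Gamma_j'(0)|\le C\gamma_jU',\qquad\Gamma_j'(0)\le C\gamma_jUU',\\
|\Gamma_j(z)-\Gamma_j(0)-(e^z-1)\Gamma_j'(0)|\le C\gamma_jh^2U'^2.
\end{gathered}
\end{equation}
On $\{x_\tau=0\}$, these follow from \eqref{e:H0}, \eqref{e:gamma} and Cauchy's estimates. On $\{x_\tau>0\}$, we have $U,U'\ge1/2$, while $\Gamma_j$ and its first two derivatives are $O(\gamma_j)$ by \eqref{e:H}.

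In both cases $\Gamma_j(0)=\xi_\tau^{j-1}+O(\gamma_j\e)$, since $|x^2/(\e+x)-x|\le\e$. As $\xi_\tau\ge1/2$ and $\E J\le4$, it follows that $1/C\le\Phi(0)\le C$. In particular $\P(x_\tau>0)\le C\e^2\le1/2$, which proves part (1).

Next, write
$$\Phi(z)-\Phi(0)=\sum_j(P_z-P_0)(j)\,(\Gamma_j(z)-1)+\sum_jP_0(j)\,(\Gamma_j(z)-\Gamma_j(0)).$$
For small $h$, \eqref{e:good} and \eqref{e:G} give $|\Delta(z)|\le Ch(\sqrt\vartheta\,U+U')$. Hence $\E\Delta(z)^2\le Ch^2\vartheta^2$ by \eqref{e:U}.

Finally, put $\alpha:=-\sum_jP_0(j)\E^0\Gamma_j'(0)$. Then $\alpha\ge-C\E^0[UU']\ge-C\vartheta^{3/2}$. Using $\E^0\Gamma_j(0)=1$,
\begin{align*}
\E e^{\Delta(z)}=\E^0\Phi(z)&=1+(e^z-1)\sum_jP_z(j)\E^0\Gamma_j'(0)+O(h^2\e^2)\\
&=1-\alpha(e^z-1)+O(h^2\vartheta^{3/2}).
\end{align*}
Since $e^\Delta=1+\Delta+O(\Delta^2)$, part (2) follows.\qed

\appendix
\section{Proof of Lemma \ref{l:contact}}\label{a:contact}

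Fix an integer $L\ge2$. For $\ell=(4L)^j$ with $1\le j\le L^2$, the intervals $[\ell/2,L\ell]$ are disjoint. Choose such an $\ell$ for which the number $M$ of edges $e\in F$ with $\sz(e)\in[\ell/2,L\ell]$ satisfies $\E M\le n/L^2$. Assume that $m>2L(4L)^{L^2}$.

Consider a side of an edge in a tree with at least $m$ vertices. Call it a \emph{tail} if it has at most $L\ell$ vertices and contains at least $\ell/2$ of the edges counted by $M$. Two tails cannot cover their tree, so they are nested or disjoint. Hence the set $U(F)$ of vertices in tails satisfies $|U|\le2LM$, and $\E|U|\le2n/L$.

The \emph{core} of $F$ is the set of edges with $\sz(e)\ge m$. Within each tree it is connected. Its leaves cut off disjoint sets of at least $m$ vertices, so there are at most $n/m$ leaves. Thus the core splits into at most $2n/m$ paths whose inner vertices have core degree two. Call a core edge $e$ \emph{regular} if:
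\begin{enumerate}
\item[(a)] it is the middle edge of a core path on $2\ell$ vertices, all of core degree two;
\item[(b)] after the core edges are deleted from $F$, the components of these vertices have total size at most $L\ell$;
\item[(c)] neither end of $e$ is incident to an $m$-contact of $F$.
\end{enumerate}

Condition (a) fails for at most $4\ell n/m$ core edges. Among the others, (b) fails for at most $2n/L$, because each vertex is counted for at most $2\ell$ of them.

For (c), add to $F$ an $m$-contact at a vertex of core degree two. It becomes a core edge at a vertex of core degree at least three. A forest has at most $4n/m$ such incidences. By \eqref{e:mecke}, the expected number of edges satisfying (a) but not (c) is therefore at most $8n/(\beta m)$.

An edge $e\in\partial F$ is an $m$-contact exactly when it is a core edge of $F+e$. Call the contact regular if $e$ is regular in $F+e$. By \eqref{e:mecke}, the expected number of irregular contacts is at most $C_\beta(\ell/m+1/L)n$.

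By (a) and (b), each end of a regular contact lies in a tail of $F$, namely the side cut off $\ell$ steps along the path. By (c), all regular contacts at a given vertex belong to one class. So the regular contacts have at most $|U|$ ends and meet at most $|U|$ classes. Both quantities in the lemma are thus at most $C_\beta(\ell/m+1/L)n$. Let $m\to\infty$ and then $L\to\infty$.\qed

\section{External results}

\begin{theorem}\label{t:ext}\leavevmode
\begin{enumerate}
\item[(i)] {\rm(\cite{KKW}; see also \cite{RSW}.)} Let $G$ be a connected multigraph with unit resistances and effective resistance $R(\cdot,\cdot)$, and let $o$ be a vertex. The number of spanning forests with two trees, divided by the number of spanning trees, equals
$$\frac14\sum_{xy\in E}R(x,y)^2+\frac34\sum_{xy\in E}\big(R(o,x)-R(o,y)\big)^2.$$
\item[(ii)] {\rm(\cite{LS,BB}.)} Suppose that a polynomial $P$ has no zero with all variables in the open upper half-plane. If $c\ge0$ and $i\ne j$, then $(1-c\partial_i\partial_j)P$ has the same property.
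\item[(iii)] {\rm(\cite{HV,LPR}.)} Let $P(x,s,y)$ be a real homogeneous polynomial of degree $n$ with $P(1,0,0)=1$. Suppose that $P(\cdot,s,y)$ has only real zeros for all real $s,y$. Then $P=\det(xI+sA+yB)$ for some real symmetric $n\times n$ matrices $A,B$.
\end{enumerate}
\end{theorem}

\begin{thebibliography}{99}
\bibitem{AKN} M.~Aizenman, H.~Kesten, and C.~M. Newman. Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. \emph{Comm. Math. Phys.} 111, 1987.
\bibitem{BCH} R.~Bauerschmidt, N.~Crawford, and T.~Helmuth. Percolation transition for random forests in $d\ge3$. \emph{Invent. Math.} 237, 2024.
\bibitem{BCHS} R.~Bauerschmidt, N.~Crawford, T.~Helmuth, and A.~Swan. Random spanning forests and hyperbolic symmetry. \emph{Comm. Math. Phys.} 381, 2021.
\bibitem{BBC} F.~Bencs, M.~Borb\'enyi, and P.~Csikv\'ari. Random cluster model on locally tree-like graphs for all non-negative $q,w$. arXiv:2612.19358.
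\bibitem{Ben} E.~A. Bender. Central and local limit theorems applied to asymptotic enumeration. \emph{J. Combin. Theory Ser. A} 15, 1973.
\bibitem{BB} J.~Borcea and P.~Br\"and\'en. The Lee--Yang and P\'olya--Schur programs. I. \emph{Invent. Math.} 177, 2009.
\bibitem{BCDP} A.-S. Boudou, P.~Caputo, P.~Dai Pra, and G.~Posta. Spectral gap estimates for interacting particle systems via a Bochner-type identity. \emph{J. Funct. Anal.} 232, 2006.
\bibitem{BH} P.~Br\"and\'en and J.~Huh. Lorentzian polynomials. \emph{Ann. of Math.} 192, 2020.
\bibitem{CJSSS} S.~Caracciolo, J.~L. Jacobsen, H.~Saleur, A.~D. Sokal, and A.~Sportiello. Fermionic field theory for trees and forests. \emph{Phys. Rev. Lett.} 93, 2004.
\bibitem{CFS} D.~Coppersmith, U.~Feige, and J.~Shearer. Random walks on regular and irregular graphs. \emph{SIAM J. Discrete Math.} 9, 1996.
\bibitem{Cra} H.~H. Crapo. The Tutte polynomial. \emph{Aequationes Math.} 3, 1969.
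\bibitem{God} C.~D. Godsil. Matching behaviour is asymptotically normal. \emph{Combinatorica} 1, 1981.
\bibitem{HV} J.~W. Helton and V.~Vinnikov. Linear matrix inequality representation of sets. \emph{Comm. Pure Appl. Math.} 60, 2007.
\bibitem{Kahn} J.~Kahn. A normal law for matchings. \emph{Combinatorica} 20, 2000.
\bibitem{KKW} A.~Kassel, R.~Kenyon, and W.~Wu. Random two-component spanning forests. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51, 2015.
\bibitem{LPS} G.~Last, G.~Peccati, and M.~Schulte. Normal approximation on Poisson spaces: Mehler's formula, second order Poincar\'e inequalities and stabilization. \emph{Probab. Theory Related Fields} 165, 2016.
\bibitem{LL} J.~Leake and A.~Li. Beyond the Bochner method: optimal spectral gaps for block dynamics of spin systems like the $O(N)$ model. arXiv:2611.05228.
\bibitem{Lenz} M.~Lenz. The $f$-vector of a representable-matroid complex is log-concave. \emph{Adv. in Appl. Math.} 51, 2013.
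\bibitem{LPR} A.~S. Lewis, P.~A. Parrilo, and M.~V. Ramana. The Lax conjecture is true. \emph{Proc. Amer. Math. Soc.} 133, 2005.
\bibitem{LS} E.~H. Lieb and A.~D. Sokal. A general Lee--Yang theorem for one-component and multicomponent ferromagnets. \emph{Comm. Math. Phys.} 80, 1981.
\bibitem{MS} M.~Michelen and J.~Sahasrabudhe. Central limit theorems and the geometry of polynomials. arXiv:1908.09020.
\bibitem{Pur} K.~Purbhoo. Negative correlation for spanning forests. arXiv:2612.21051.
\bibitem{RSW} H.~Richman, F.~Shokrieh, and C.~Wu. Counting two-forests and random cut size via potential theory. arXiv:2308.03859.
\bibitem{SZ} C.~Sabot and X.~Zeng. Hitting times of interacting drifted Brownian motions and the vertex reinforced jump process. \emph{Ann. Probab.} 48, 2020.
\end{thebibliography}
\end{document}
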